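# Many Fermi polarons at nonzero temperature form an ideal quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minority atoms of a highly polarized Fermi gas are commonly treated as an ideal gas of polarons. At finite impurity density, this picture has rested on approximations or on assumed properties of the self-energy. We prove it for the three-dimensional lattice gas with a contact interaction of fixed, sufficiently small strength, of either sign and for any mass ratio. At low temperature, the minority density and pressure approach those of an ideal Fermi gas with the exact polaron energy and effective mass, uniformly from the Boltzmann regime into the degenerate regime. The majority chemical potential shifts linearly in the impurity density, with a slope given by the density derivative of the polaron energy. The residue is smaller than one but drops out of the number equation. The proof is a multiscale expansion that converges in a temperature-independent range of couplings.

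## 1. Introduction

A dilute quantum solution is usually described by giving each solute particle a shifted energy and a modified mass, and then treating the particles as independent. Landau and Pomeranchuk introduced this description for impurities in liquid helium [1]. Its validity is not obvious when the solvent is a Fermi sea, which has gapless excitations on a whole surface and mediates a long-ranged force.

Ultracold Fermi mixtures realize this situation, and the dressed impurity is called the Fermi polaron [2,3]. Measured equations of state at high polarization are fitted well by two ideal gases, one of majority atoms and one of polarons [4,5].

Lobo et al. [6] proposed this picture for the ground state. Mora and Chevy [7] derived it from Luttinger's theorem and an analyticity assumption on the self-energy. Sachdev and Yang [8] argued by power counting that interactions are irrelevant at the onset of the minority Fermi surface. Recent work treats the interaction between polarons by low-order perturbation theory and thermodynamic identities [9], or by fixed-node Monte Carlo [10].

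Nonzero temperature and finite concentration were studied together by Tajima and Uchino [11] in an extended $T$-matrix approximation. They found a linear shift of the majority chemical potential and a strong thermal lowering of the minority one.

None of these approaches bounds the terms it neglects. The mathematical results known to us concern one impurity [12,13], or bosonic impurities in a box at high fermion density [14]. Convergent expansions around a symmetric Fermi surface, developed mainly in two dimensions [15,16] and in part in three [17], require $|g|\ln(1/T)$ to be small. They do not allow $T\to0$ at a fixed coupling $g$.

In this paper, we prove the ideal polaron gas law at fixed weak coupling, in the thermodynamic limit and with error bounds. It yields both thermodynamic effects found in [11], with coefficients that are exact to all orders in $g$. The limiting formulas are those expected from Fermi liquid theory. What is new is their derivation from the Hamiltonian without any hypothesis on the interacting state. Our argument does not reach the unitarity limit.

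## 2. Formulation

We regularize the contact interaction on a periodic cubic lattice of side $L$:

$$
H=\sum_k\xi_k\,c^\dagger_{k\uparrow}c_{k\uparrow}+\sum_p(\varepsilon_p-\mu_\downarrow)\,c^\dagger_{p\downarrow}c_{p\downarrow}+g\sum_{\mathbf x}n_{\mathbf x\uparrow}n_{\mathbf x\downarrow}. \tag{1}
$$

Here $\varepsilon_p=\sum_{i=1}^3 2(1-\cos p_i)$, $\xi_k=\lambda\varepsilon_k-\mu_\uparrow$, and $\lambda=m_\downarrow/m_\uparrow>0$. We set $\hbar$, $k_B$, $2m_\downarrow$ and the lattice spacing to one, and take $L$ to be a power of two. The potential $\mu_\uparrow$ lies in a compact interval $I\subset(0,12\lambda)\setminus\{4\lambda,8\lambda\}$, so that $\nabla\xi\ne0$ on the majority Fermi surface.

Let $P$ be the pressure, $n_\sigma$ the densities, and $G_\downarrow$ the minority thermal Green's function. Let $P_0$ and $n^0_\uparrow$ refer to the free majority gas at the same $T=1/\beta$ and $\mu_\uparrow$. With $f(x)=1/(e^{\beta x}+1)$, an ideal gas of mass $m^*$ has

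$$
n_{\rm id}(u)=\int_{\mathbb R^3}\frac{d^3p}{(2\pi)^3}\,f\Big(\frac{p^2}{2m^*}-u\Big),\qquad P_{\rm id}(u)=\int_{-\infty}^un_{\rm id}(u')\,du'. \tag{2}
$$

The perturbation series of (1) is a Gaussian Grassmann expectation $\mathbb E\,e^{-V}$, with $V=g\int\bar\psi\psi\bar\phi\phi$. The majority field $\psi$ has covariance $1/(\xi_k-\nu-i\omega)$, where $\omega$ is a fermionic Matsubara frequency and $\nu$ is an auxiliary shift of $\mu_\uparrow$. The minority field $\phi$ has covariance $1/(\varepsilon_p-w)$, where $w=\mu+i\omega$ and $\mu\equiv\mu_\downarrow$. Equal times mean $\tau\to0^-$.

We approach the full theory through a sequence of infrared cutoffs. Fix a large integer $\gamma$ and a nonincreasing function $\chi$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$, with $|\chi^{(n)}|\le C^{n+1}n!^2$. Put

$$
r_j=\gamma^{-j},\qquad \Lambda_j=r_j^{7/3},\qquad R_j(p)=r_j^2\,\chi(p^2/r_j^2).
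$$

Theory $j\ge1$ has the minority covariance $1/D_j$ and the majority covariance $\mathcal C^{(j)}$, where

$$
D_j=\varepsilon_p+R_j-w,\qquad \mathcal C^{(j)}=\frac{1-\chi\big((\omega^2+\xi_k^2)/\Lambda_j^2\big)}{\xi_k-\nu-i\omega}. \tag{3}
$$

Note that $\varepsilon_p+R_j\ge r_j^2/5$. Let $\delta=1/200$, and let $J$ be the last index with $r_J^2\ge100\,T^{1-\delta}$. At low temperature $\Lambda_J<\pi T$, so the majority cutoff is then inactive. We set $R_{J+1}=0$, which makes theory $J+1$ the physical one.

Let $n_j$ be the minority density of theory $j$, and let $1/F_j=1/(D_j+S_j)$ be its full minority propagator. In particular, $G_\downarrow=-1/F_{J+1}$. We write the effective interaction of theory $j$ as

$$
-\ln\mathbb E\,e^{-V(\phi+\phi',\psi+\psi')}=\text{const}+\bar\phi K_j\phi+U_j\big(B_jD_jF_j^{-1}\phi,\psi\big). \tag{4}
$$

Here $K_j=D_jS_j/F_j$, the multiplier $B_j$ is specified below, and $U_j$ has no constant or $\bar\phi\phi$ term.

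Define $\Delta_j=R_j-R_{j+1}$ and $\tilde F_j=F_j-\Delta_j$. Passing to theory $j+1$ means integrating (4) with the covariances $Q=1/D_{j+1}-1/D_j$ and $\mathcal C_j=\mathcal C^{(j+1)}-\mathcal C^{(j)}$. We complete the square in $\bar\phi K_j\phi$, using $1+QK_j=D_j\tilde F_j/(F_jD_{j+1})$. This gives

$$
-\ln\mathbb E_{\Gamma_j,\mathcal C_j}e^{-U_j(\phi+\phi',\psi+\psi')}=\beta L^3v_j+\bar\phi\sigma_j\phi+U_{j+1},\qquad \Gamma_j=\frac{B_j^2\Delta_j}{F_j\tilde F_j}, \tag{5}
$$

$$
B_{j+1}=\frac{B_j}{1-B_j^2\sigma_j/\tilde F_j},\qquad S_{j+1}=S_j+s_j,\qquad s_j=B_jB_{j+1}\sigma_j, \tag{6}
$$

$$
n_{j+1}=n_j+\frac T{L^3}\sum_{\omega,p}\frac{\Delta_j\,\partial_wF_j}{F_j\tilde F_j}-\partial_\mu v_j. \tag{7}
$$

The sum in (7) is $T/L^3$ times the $\mu$ derivative of $\ln\det(1+QK_j)$ plus the change in the logarithm of the free partition function.

Equations (5) and (6) also describe the initial step, with $U_0=V$, $B_0=1$, $S_0=0$, $\tilde F_0=D_1$, $\Gamma_0=1/D_1$ and $\mathcal C_0=\mathcal C^{(1)}$. It gives $n_1=L^{-3}\sum_pf(\varepsilon_p+R_1-\mu)-\partial_\mu v_0$. For $j\ge1$, the functional $U_j$ is needed only on fields with $|p|\le r_j$ and $|\xi_k|\le\Lambda_j$. The running polaron energy solves

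$$
E_j=S_j(w=E_j,\,p=0),\qquad E_0=0. \tag{8}
$$

So far these are identities between formal power series. The appendices prove convergence, for two reasons.

First, the majority energy cutoff $r^{7/3}$ falls faster than the minority one, $r^2$. Every interaction term containing minority fields then shrinks under the flow, in a norm that can be controlled to all orders.

Second, interactions among majority fields alone require a closed minority loop. Such loops are exponentially small until the majority field has been integrated out completely. This is a quantitative form of the observation in [7] that minority loops vanish in an empty band.

The regulator scheme is adapted from [18,19], and the decomposition of the Fermi surface into sectors from [16,20].

## 3. Result

**Theorem.** *Fix $\lambda$ and $I$. There are $g_0,T_0>0$ with the following property. For real $|g|<g_0$ there exist real numbers $E_P=O(g)$, $m^*=\frac12+O(g)$ and $Z=1+O(g)$ that depend only on $g$ and $\mu_\uparrow$. They are analytic in $g$, and $E_P$ is continuously differentiable in $\mu_\uparrow$. Whenever $T<T_0$, $L\ge L_0(T)$ and*

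$$
u\equiv\mu_\downarrow-E_P\le T^{1-\delta}, \tag{9}
$$

*the following statements hold.*

*(a) The minority density and the pressure are*

$$
n_\downarrow=n_{\rm id}(u)\,[1+O(T^{1/25})],\qquad P-P_0=P_{\rm id}(u)\,[1+O(T^{1/25})]. \tag{10}
$$

*(b) The majority density is*

$$
n_\uparrow=n^0_\uparrow-n_\downarrow\Big[\frac{\partial E_P}{\partial\mu_\uparrow}+O(T^{1/60})\Big]. \tag{11}
$$

*(c) For $p^2\le T^{1-\delta}$ and every Matsubara frequency,*

$$
G_\downarrow^{-1}(p,i\omega)=\frac1Z\Big(i\omega+u-\frac{p^2}{2m^*}\Big)+O\big(T^{26/25}+|i\omega+u|^{9/8}\big). \tag{12}
$$

*The error constants are independent of $g$, $T$, $L$, $\mu_\uparrow$ and $\mu_\downarrow$.*

The proof occupies Appendices A–C. We discuss its consequences in the limit $L\to\infty$.

We begin with vanishing impurity density. As $u\to-\infty$, equation (10) shows that the partition function of one impurity, per site and relative to the bath, is

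$$
(m^*T/2\pi)^{3/2}e^{-\beta E_P}[1+O(T^{1/25})].
$$

Thus $E_P$ and $m^*$ are the single-polaron energy and mass. For fixed $\mu_\downarrow<E_P$, the density $n_\downarrow$ vanishes as $T\to0$. No cluster of impurities, of any size, lowers the threshold below $E_P$.

We next turn to finite concentration. Let $T_{F\downarrow}=(6\pi^2n_\downarrow)^{2/3}/2m^*$. Condition (9) allows $T_{F\downarrow}$ up to order $T^{1-\delta}$. It therefore covers every fixed ratio $T/T_{F\downarrow}$, as well as limits in which this ratio tends to zero.

Inverting (11) gives the renormalization of the majority chemical potential:

$$
\mu_\uparrow=\mu^0_\uparrow(n_\uparrow,T)+n_\downarrow\Big[\frac{\partial E_P}{\partial n_\uparrow}+O(T^{1/60})\Big]. \tag{13}
$$

Here $\mu_\uparrow^0$ is the free-gas value, and $\partial E_P/\partial n_\uparrow$ is $\partial E_P/\partial\mu_\uparrow$ divided by the majority density of states at the Fermi level. The slope is a zero-temperature, single-impurity quantity. It is the same for classical and for degenerate polarons.

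At unitarity $E_P\simeq-0.61\,\varepsilon_F$ [7]. Extrapolating (13) there would give the Fermi liquid shift $-0.41\,\varepsilon_Fn_\downarrow/n_\uparrow$, whereas the fit in [11] has the coefficient $-0.526$. That extrapolation lies outside the theorem.

Inverting (10) gives the thermal lowering of the minority chemical potential:

$$
\mu_\downarrow=E_P+n_{\rm id}^{-1}(n_\downarrow)+O\big(T^{1/25}\max(T,T_{F\downarrow})\big). \tag{14}
$$

The second term crosses over from $T\ln[n_\downarrow(2\pi/m^*T)^{3/2}]$ in the Boltzmann regime to $T_{F\downarrow}$ in the degenerate regime.

Finally, the residue appears in (12) but not in (10), although $Z<1$ for $g\neq0$. To see the inequality, recall that the spectral function at $p=0$ is a probability measure with variance $g^2n_\uparrow(1-n_\uparrow)$ and bounded fourth moment. By (12), any limit of it as $T\to0$ at $u=0$ has an atom of weight $Z$. The positive variance excludes $Z=1$.

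The approximate number equation used in [11] to interpret the thermal lowering has a prefactor $Z$ multiplying the Fermi function. Equation (10) shows that the correct prefactor is one, as Luttinger's theorem suggests at $T=0$. Here this holds throughout the thermal crossover.

## 4. Conclusion

We have proved that weakly coupled Fermi polarons at low temperature form an ideal Fermi gas, from the classical to the degenerate regime. The shifts of both chemical potentials are fixed by the exact single-polaron energy and mass. The coupling is held fixed as $T\to0$, and all orders of perturbation theory are summed.

The bound $g_0$ is small and we have not evaluated it, so the resonant gas remains open. We do not treat $T=0$ at fixed concentration, or the metastable spectral peaks studied in [11]. Our exponents are not optimized, and the errors are too large to resolve the $n_\downarrow^2$ term in the energy [7,9].

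## Appendix A. Convergence of the flow

We set $\theta=0.33$ and $\alpha=0.11$, and abbreviate $r=r_j$ and $\Lambda=\Lambda_j$. Constants $C,c$ are independent of $j$, $T$, $L$ and $g$. They may depend on $\gamma$ unless stated otherwise.

Parameters are chosen in the order $\gamma$, $A$ (introduced below), $g_0$, $T_0$, $L_0(T)$. The size $L_0$ is so large that momentum sums may be replaced by integrals in the estimates.

In this appendix $g$, $\mu$ and $\nu$ are complex. In theory $j$ we require

$$
|\nu|<\nu_j\equiv\tfrac14\max(\Lambda_j,T/\gamma^3).
$$

### A.1. Norms

Take a smooth partition of unity $\sum_s\zeta_s=1$ on the Brillouin zone, made of translates of one bump of width $O(r)$, centred at $k_s\in2\pi r\mathbb Z^3$. For $j=0$ it consists of the single function 1. The elements whose support meets $|\xi_k|\le\Lambda$ are called sectors. Since the Fermi surface is smooth, a ball of radius $\rho\ge r$ meets at most $C(\rho/r)^2$ sectors, with $C$ independent of $\gamma$.

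We represent $U_j$ as a sum of terms with $2a$ legs $\bar\phi,\phi$ and $2b$ legs $\bar\psi_s,\psi_s$, where $\psi_s=\zeta_s\psi$. The kernels $W^{ab}_{s_1\dots s_{2b}}$ are translation-invariant measures in space and time.

Let $X$ be the sum of the lattice positions of the $\bar\phi$ legs minus that of the $\phi$ legs. Let $d$ be the space-time diameter of the set of all legs. Distances are measured on the torus. We write $|W|$ for the total variation per unit space-time volume, with the weight

$$
\varpi=(1+r|X|)^3+r^{-\alpha}\Lambda d.
$$

The same notation applies to covariances. Define

$$
\|W\|=\max\Big\{r^2\sum_s|W_s|,\ \ \max_{i,\bar s}\sum_{s:\,s_i=\bar s}|W_s|\Big\}, \tag{A1}
$$

$$
N_j(U)=r^{\alpha-7}\sum_{a,b}(Ar^{3-\alpha})^a(A\Lambda r^2)^b\,\|W^{ab}\|. \tag{A2}
$$

The second entry in (A1) is absent when $b=0$. Let $N_j^+$ denote (A2) with $A$ replaced by $36A$.

For a function $h(p)$ with lattice Fourier transform $\check h$, we use the algebra norm

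$$
\|h\|_j=\sum_{\mathbf x}(1+r_j|\mathbf x|)^3|\check h(\mathbf x)|,
$$

which decreases with $j$.

### A.2. One integration

We use three standard facts.

1. **Tree formula [21].** The truncated expectation of $n$ monomials is a sum over trees that join them through chosen legs. Each tree line carries a covariance. The remaining contracted legs form one determinant for each species, averaged over a probability measure. The entries are covariances multiplied by scalar products of unit vectors. All determinants below are of this type.
2. **Gram's inequality.** If $TL^{-3}\sum_{\omega,p}|\Gamma|\le\kappa$, a determinant of order $n$ is at most $\kappa^n$.
3. **The bound of Pedra and Salmhofer [22].** For the covariance $1/(E-i\omega)$ with real $E$, it is at most $4^n$.

Laplace expansion shows that bounds $\kappa_1^n$ and $\kappa_2^n$ for two covariances give $(\sqrt{\kappa_1}+\sqrt{\kappa_2})^{2n}$ for their sum.

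**Lemma 1.** *Suppose that minority determinants of order $n$ obey $(1+r|X|)^3|\det|\le(Ar^{3-\alpha})^n$, where $X$ refers to their legs. Suppose that majority determinants obey $|\det|\le(A\Lambda r^2)^n$, and that*

$$
|\Gamma_j|\le Cr^{-2-2\alpha},\qquad\max_s\sum_{s'}|\mathcal C_{ss'}|\le Cr^{2-\alpha}\Lambda^{-2}, \tag{A3}
$$

*where $\mathcal C_{ss'}=\zeta_s\zeta_{s'}\mathcal C_j$. If $r^{-2\alpha}N_j^+(U_j)$ is small, the expansion of (5) converges. Its part linear in $U_j$ has $N_j$-norm at most $N^+_j(U_j)$. The rest has norm at most $Cr^{-2\alpha}N_j^+(U_j)^2$. The same holds with all weights replaced by 1.*

*Proof.* The displacement $X$ of a term is a signed sum of the displacements of its vertices, its tree lines and its minority determinant. Its diameter is at most the sum of the diameters of the vertices and tree lines. Its weight is therefore at most the product of the weights of these constituents.

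Root the tree at the vertex whose leg has the fixed sector in (A1), or anywhere for the first entry. Integrate and sum from the leaves inward. A vertex attached by a majority line is bounded by the second entry of (A1). One attached by a minority line is bounded by $r^{-2}$ times the first entry.

Once every vertex is expressed through (A2), a minority or majority tree line leaves, respectively, the factor

$$
Cr^{-2-2\alpha}\,r^{-2}\,\frac{r^{7-\alpha}}{r^{3-\alpha}}\qquad\text{or}\qquad Cr^{2-\alpha}\Lambda^{-2}\,\frac{r^{7-\alpha}}{\Lambda r^2}.
$$

Both equal $Cr^{-2\alpha}$.

There are $(n-2)!/\prod_v(k_v-1)!$ trees with degrees $k_v$. For a vertex with $q$ legs, choosing the tree legs gives $\sum_kq!/[(q-k)!(k-1)!]\le3^q$. Choosing the external legs gives at most $2^q$. The replacement $A\to36A$ supplies this factor $6^q$. Including the $1/n!$ of the cumulant expansion, order $n$ is bounded by $(Cr^{-2\alpha})^{n-1}N_j^+(U_j)^n$. ∎

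### A.3. The majority covariance

Let $j\ge1$. If $\Lambda\le\pi T$, then $\mathcal C_j=0$. Otherwise $\mathcal C_j=O(1/\Lambda)$ for $|\nu|<\nu_{j+1}$. Its support in a sector has volume $O(\Lambda^2r^2)$ in $(\omega,k)$, so Gram's inequality gives $(C\Lambda r^2)^n$.

For (A3), cut a sector into $O(r^2/\Lambda)$ smooth pieces of width $\sqrt\Lambda$. On each piece the tangential derivatives of $\xi$ are $O(\sqrt\Lambda)$. The covariance therefore varies on the scale $\Lambda$ in $\omega$ and in the normal direction, and on the scale $\sqrt\Lambda$ tangentially. Integration by parts bounds its transform on $\mathbb R\times\mathbb Z^3$ by

$$
C\Lambda^2\big(1+\Lambda|\tau|+\Lambda|x_{\rm normal}|+\sqrt\Lambda\,|x_{\rm tang}|\big)^{-6}.
$$

The weighted integral is $O(r^{-\alpha}/\Lambda)$. By Poisson summation, the kernel on the torus is the (anti)periodization of this transform and obeys the same integral bound. Only neighbouring sectors couple, so the second bound in (A3) follows.

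For $j=0$, the difference $\mathcal C_0-1/(1-i\omega)$ and its derivatives are $O((1+\omega^2)^{-1})$. Facts 2 and 3 and integration by parts give the required bounds.

### A.4. The minority covariance

Let $\Pi_j=\{w:\operatorname{Re}(w-E_{j-1})<r_j^2/20\}$. We prove by induction, for $1\le j\le J$, that

$$
N_j^+(U_j)\le(36A)^2|g|\,r_j^\theta,\qquad\|B_j\|_j\le2,\qquad\|s_{j-1}\|_{j-1}\le C|g|\,r_{j-1}^{2+\theta}. \tag{A4}
$$

All objects are analytic in $g$, in $\nu$, and in $\mu$ or $w\in\Pi_j$. The first bound holds for $U_0=V$.

Assume (A4) up to $j$. Cauchy's estimate gives $|\partial_wS_j|\le C|g|$ near $E_{j-1}$. Thus (8) has a unique solution there by contraction, and

$$
|E_j-E_{j-1}|\le2|s_{j-1}(E_j,0)|\le C|g|r_{j-1}^{2+\theta}. \tag{A5}
$$

For $\operatorname{Re}(w-E_j)\le r^2/40$, $i<j$ and $k\le2$, Cauchy's estimate also gives

$$
\|\partial_w^ks_i\|_i\le C|g|\,r_i^{2+\theta-2k}. \tag{A6}
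$$

The exact $\sigma_i$ has cubic symmetry on the momenta where it is needed. We average its representative over the cubic group, so that $s_i$ has this symmetry for all $p$.

Put $\varrho=r^2+|w-E_j|$ and $\hat\chi=\chi(p^2/2r^2)$. We have

$$
\|\hat\chi\,(\cos p\cdot\mathbf x-1)\|_j\le C(r|\mathbf x|)^2(1+r|\mathbf x|).
$$

Hence $\|\hat\chi\,[s_i(w,p)-s_i(w,0)]\|_j\le C|g|r^2r_i^\theta$. Summing over $i$ and using (A6) for the $w$ dependence gives

$$
\|\hat\chi\,(S_j-E_j)\|_j\le C|g|\varrho. \tag{A7}
$$

Now let $1\le j<J$ and $\operatorname{Re}(w-E_j)\le r_{j+1}^2/10$. Let $D$ denote $D_j+E_j$ or $D_{j+1}+E_j$. On the support of $\hat\chi$, we have $|D|\ge c\varrho$ and $r^k|\nabla_p^kD|\le Cr^2$ for $k\ge1$. Thus $\|\hat\chi/D\|_j\le C/\varrho$. The Neumann series

$$
\frac{\hat\chi}{D}\sum_{n\ge0}\Big[-\frac{\hat\chi^2(S_j-E_j)}{D}\Big]^n
$$

equals $1/F_j$ or $1/\tilde F_j$ on $|p|\le r$, and has norm at most $C/\varrho$. We use these extensions in (5) and (6). The bound for $1/F_j$ holds in the same way up to $\operatorname{Re}(w-E_j)=r^2/40$, including for $j=J$. It follows that

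$$
\|\Gamma_j(w)\|_j\le Cr^2/\varrho^2. \tag{A8}
$$

Let $\operatorname{Re}(\mu-E_j)<r_{j+1}^2/15$. The time kernel of $\Gamma_j$ is the antiperiodization of

$$
e^{\mu\tau}\int\frac{dw}{2\pi i}\,e^{-w\tau}\,\Gamma_j(w),
$$

integrated along a vertical line. Moving the contour to the left shows that this vanishes for $\tau\le0$. Moving it to $\operatorname{Re}(w-E_j)=r_{j+1}^2/10$ bounds its norm by $Ce^{-cr^2\tau}$ for $\tau>0$. Since $r^{-\alpha}\Lambda\le r^2$, we obtain $|\Gamma_j|\le Cr^{-2}$.

To insert the weight into a determinant, put $t(\mathbf x)=e^{2\pi ix_1/L}-1$. Replace $\Gamma_j$ by

$$
\sum_{l=0}^3\binom kl\,t^l\,\Gamma_j,\qquad k\in\mathbb C.
$$

By (A8), the Fourier transform of $t^l\Gamma_j$ is at most $C(rL)^{-l}r^2/\varrho^2$, and it is supported in $|p|\le2r$. Gram's inequality therefore bounds the modified determinant by $(Cr^3)^n$ for $|k|\le rL$.

At $k=0,1,2,3$, the modified determinant is the original one times $e^{\pm2\pi ikX_1/L}$. Its third difference in $k$ thus has modulus at least $(4|X_1|/L)^3|\det|$. By Cauchy's estimate, that difference is at most $C(rL)^{-3}(Cr^3)^n$. Repeating this for the other two axes gives

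$$
(1+r|X|)^3|\det|\le(Cr^3)^n. \tag{A9}
$$

For $j=0$, these arguments apply to $\Gamma_0-1/(1-w)$, and the subtracted term is on-site. Shifting $\mu$ by $2\pi iT$ only changes phases, so we may take $|\operatorname{Im}\mu|\le\pi T$. Then $1/(1-w)$ differs from $1/(1-\operatorname{Re}\mu-i\omega)$ by an absolutely summable term, and fact 3 applies.

The constants in these covariance bounds do not depend on $A$, because $g_0$ is chosen after $A$. We can therefore fix $A$ so that Lemma 1 applies. Since $\theta>2\alpha$, for small $g_0$ the right side of (5) has

$$
N_j\le2(36A)^2|g|r^\theta. \tag{A10}
$$

In particular,

$$
|\sigma_j|\le C|g|r^{2+\theta},\qquad|v_j|\le C|g|r^{5+\theta-\alpha}. \tag{A11}
$$

The shift $\mu\to\mu+2\pi iT$ multiplies $\Gamma_j(\tau)$ by $e^{2\pi iT\tau}$. By induction, it acts on every kernel as the corresponding phase change of the minority legs. Consequently $\sigma_j$ depends on $\mu$ and $\omega$ only through $w$, and kernels with $a=0$ are periodic in $\mu$.

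Equations (6) and (A11) give $\|B_{j+1}/B_j-1\|_j\le C|g|r^\theta$. This is summable in $j$, which proves the last two bounds of (A4) at $j+1$.

### A.5. Change of scale

It remains to express $U_{j+1}$ in the finer sectors. Write $\psi_s=\sum_{s'}\zeta_s\psi_{s'}$ and absorb $\zeta_s$ into the kernel. This convolution costs a constant per leg, independent of $\gamma$. Minority legs are unaffected, so $X$ is unchanged.

The minority momenta are now at most $r_{j+1}$. By momentum conservation, we may discard all terms except those with

$$
\Big|\sum_i\pm k_{s_i'}\Big|\le C(a+b)\,r_{j+1}\pmod{2\pi}.
$$

Let $b\ge1$ and fix one new sector. It overlaps $O(1)$ old sectors. Given the old sectors, $2b-2$ other legs have $O(\gamma^2)$ choices each, and the last has $O((a+b)^2)$ choices. The second entry of (A1) therefore grows by at most $C^{a+b}\gamma^{4b-4}$. The first entry is bounded by a constant times the second.

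The ratio of the new $N^+_{j+1}$-norm to the old $N_j$-norm is thus at most

$$
C^{a+b}\gamma^{-(3-\alpha)(a-1)-b/3}\quad(b\ge1),\qquad C^a\gamma^{5-\alpha-(3-\alpha)a}\quad(b=0), \tag{A12}
$$

with $C$ independent of $\gamma$. Because $\theta<1/3$, we can fix $\gamma$ so that these ratios are at most $\frac12\gamma^{-\theta}$ for all $a,b\ge1$, and for all $a\ge2$ with $b=0$. We also arrange that they are at most $\gamma^3$ for $a=0$, $b\ge1$.

The kernels with $a=0$, including $v_j$, tend to zero as $\operatorname{Re}\mu\to-\infty$. Indeed, each contribution contains either an earlier kernel of this type or a minority line. Minority lines tend to zero boundedly, also at $\tau=0^-$, so dominated convergence applies.

Being periodic and bounded, these kernels are analytic functions of $z=e^{\beta\mu}$ in a disc, and they vanish at its centre. Schwarz's lemma improves (A10) for them, on $\Pi_{j+1}$, by the factor

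$$
e^{-\beta r_{j+1}^2/60}\le e^{-T^{-\delta}}.
$$

For small $T_0$, they too contract by $\frac12\gamma^{-\theta}$. Together with (A10), this completes the induction.

## Appendix B. The polaron parameters

Extend each $s_i$ to real $p$ as a symmetric trigonometric polynomial. Define $Z_j$ and $m_j$ by the Taylor expansion of $F_j-R_j$ at $(w,p)=(E_j,0)$. Equations (A5) and (A6) give

$$
|Z_{j+1}-Z_j|+|m_{j+1}-m_j|\le C|g|r_j^\theta. \tag{B1}
$$

For $|p|\le2r_j$ and $\operatorname{Re}(w-E_j)\le r_j^2/40$, the Taylor remainder of $s_i$ is at most $C\varrho\,r_i^\theta\min(1,\sqrt\varrho/r_i)$. That of $\partial_ws_i$ obeys the same bound without the leading factor $\varrho$. Summing over $i$, and setting $\eta=\min(1,\varrho)^{\theta/2}$, gives

$$
F_j-R_j=Z_j^{-1}\Big(E_j+\frac{p^2}{2m_j}-w\Big)+O(\varrho\eta),\qquad\partial_wF_j=-Z_j^{-1}+O(\eta). \tag{B2}
$$

### B.1. A better bound on the energy

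Let $\nu=0$ and $j\ge1$. In $\mathcal C_{ss'}(x)$, use $\xi$ and two tangential coordinates as integration variables. Set $\xi=\omega=0$ in the sector functions, the Jacobian and the plane wave. What remains vanishes, since $\mathcal C_j$ is odd under $(\omega,\xi)\to(-\omega,-\xi)$. Estimating the error of this replacement gives

$$
|\mathcal C_{ss'}(x)|\le C\Lambda r^2\,(\Lambda/r+\Lambda|x|)\le C\Lambda r^{2+\alpha}\,(1+r^{-\alpha}\Lambda|x|).
$$

Consider the unweighted norm of $\sigma_j$. Its nonlinear part is $O(r^{2+2\theta-2\alpha})$ by Lemma 1. A linear contribution from $a\ge2$ gains a factor $r^\alpha$, because (A9) has $r^3$ where (A2) has $r^{3-\alpha}$. A linear contribution from $a=1$ has $b\ge1$. Expanding its majority determinant along one row gains $r^\alpha$ by the last estimate, at the cost of the weight $\varpi$.

Since $2\theta-2\alpha=\theta+\alpha=0.44$, equation (A5) improves to

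$$
|E_{j+1}-E_j|\le C|g|\,r_j^{2.44}. \tag{B3}
$$

### B.2. Independence of the temperature

Keep $\nu=0$, and let $j$ be the last index with $\Lambda_j\ge T^{1-\delta}$. We compare theory $j$ at temperatures $T$ and $T'\in[T/2,T]$.

For $|g|,|w|\le cr_j^2$ and $|p|\le r_j$, the function $1/F_j$ is analytic and $O(r_j^{-2})$. Its coefficient of $g^n$ is a sum of connected Feynman graphs built from (3), with total combinatorial weight at most $(n+1)!$. By the derivative bounds on $\chi$, each line at fixed spatial momentum is the antiperiodization of a function bounded by

$$
T^{-C}\exp\big(-c\sqrt{\Lambda_j|\tau|}\big).
$$

Choose a spanning tree and unfold its time integrals to $\mathbb R$. Replace every other line by its unperiodized version. If the total tree length is below $\beta/2$, the error in each line is $O(T^{-C}e^{-c\sqrt{\beta\Lambda_j}})$. Otherwise the tree lines supply such a factor.

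The resulting graph depends on $w$ but not on the temperature. The coefficients at $T$ and $T'$ therefore differ by at most

$$
(n+1)!\;T^{-C(n+1)}\exp(-cT^{-\delta/2}).
$$

Use this bound for $n\le T^{-\delta/2}$, and Cauchy's estimate for the tail. For a sufficiently large $C'$, the two functions $F_j$ then differ by $O(\exp(-cT^{-\delta/2}))$ on $|g|\le T^{C'}$. The same holds for $E_j$, which is a simple zero of $F_j(w,0)-r_j^2$. It also holds for $F_j(E_j+y,p)$ with $|y|\le cr_j^2$, after reducing $c$.

These last two differences are analytic and bounded on the whole disc $|g|<g_0$. Hadamard's three-circles theorem bounds them on $|g|\le g_0/2$ by

$$
C\exp\big(-cT^{-\delta/2}/\ln(1/T)\big)=O(T^{10}).
$$

We rename $g_0/2$ as $g_0$.

The same argument compares two sizes $L\le L'$ at fixed $T$. Each coefficient is a convergent Riemann sum, so $L_0(T)$ can be chosen to make the differences equally small.

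By (B2), the two values of $Z_j$, and those of $m_j$, differ by $O(r_j^\theta)$. Now add the increments (B1) and (B3) from $j$ to the final scale. We have $r_j^{2.44}=O(T^{26/25})$ and $r_j^\theta=O(T^{1/8})$. Repeatedly halving $T$ produces limits, analytic in $g$, with

$$
|E_J-E_P|\le CT^{26/25},\qquad|Z_J-Z|+|m_J-m^*|\le CT^{1/8}. \tag{B4}
$$

For real $g$, the exact $F_j$ is real at real $w$, so (B2) shows that the limits are real.

### B.3. Dependence on $\nu$

The increments at step $i$ are analytic for $|\nu|<\nu_{i+1}$. By Schwarz's lemma, those in (B1) change by $O(r_i^\theta|\nu|/\nu_{i+1})$. Summing shows that the second bound of (B4) holds for all $|\nu|<\nu_J=T/4\gamma^3$.

Cauchy's estimate applied to (A5) gives, for $|\nu|\le\nu_J/2$,

$$
|\partial_\nu^2E_J|\le C\sum_i\frac{r_i^{2+\theta}}{\nu_{i+1}^2}\le CT^{-1-1/700}. \tag{B5}
$$

## Appendix C. The last integration and proof of the theorem

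Let $g$ be real and $|\nu|<\nu_J$. Write $r=r_J$ and $M=\beta r^2$, so that $M$ is of order $T^{-\delta}$. Put $e_p=p^2/2m^*$ and $y=\mu-E_J(\nu)$. We work in the region

$$
\mathcal S=\{\operatorname{Re}y\le-T\}\cup\{\operatorname{Re}y\le r^2/50,\ |\operatorname{Im}y|\le2T\}.
$$

By (B2) and (B4), with $\eta$ now equal to $\min(1,\varrho)^{1/8}$,

$$
\tilde F_J=Z^{-1}(e_p-y-i\omega)+O(\varrho\eta),\qquad\partial_wF_J=-Z^{-1}+O(\eta). \tag{C1}
$$

In $\mathcal S$ we have $|e_p-y-i\omega|\ge T$. For $\varrho=O(r^2)$, the error in $\tilde F_J$ is $O(r^{9/4})\ll T$. For $\varrho\gg r^2$, equation (A7) gives $|\tilde F_J|\ge\varrho/2$. Hence

$$
|\tilde F_J|\ge c\varrho/M,\qquad|F_J|\ge c\varrho. \tag{C2}
$$

### C.1. The remaining interaction

Gram's inequality for $\Gamma_J$ gives $(Cr^3M)^n$.

By Cauchy–Schwarz and Parseval, a function $h$ supported in $|p|\le r$ satisfies

$$
\sum_{\mathbf x}|\check h(\mathbf x)|\le C\max_{k\le2}r^k\sup|\nabla^kh|.
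$$

Apply this to $R_J/\tilde F_J$, using $r^k|\nabla^k\tilde F_J|\le Cr^2$ for $k=1,2$. The spatial $\ell^1$ norm of $\Gamma_J(w)$ is then at most $Cr^2M^3/\varrho^2$. Summing over $\omega$ and integrating over time gives the unweighted bound $|\Gamma_J|\le CM^4r^{-2}$.

At low temperature, $CM\le r^{-\alpha}$ and $M^4\le r^{-2\alpha}$. Lemma 1 therefore applies without weights and with $\psi=0$, and (A11) holds for $j=J$.

We can now identify the convergent expressions with physical quantities. For $\operatorname{Re}\mu<-1$, the bounds (C2) hold for all complex $|g|<g_0$. The partition function $\mathcal Z$ is entire, and the power series identity

$$
\partial_\mu\mathcal Z=\beta L^3\,n_{J+1}\,\mathcal Z
$$

becomes an identity of analytic functions. At fixed real $g$, it continues in $\mu$ throughout $\mathcal S$. Thus $\mathcal Z$ has no zeros there and $n_{J+1}=n_\downarrow$. The identity $G_\downarrow=-1/F_{J+1}$ continues in the same way.

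Equations (6), (A11) and (C2) give $s_J=O(r^{2+\theta})$. Together with (C1) and (B4), this proves **(c)**.

### C.2. The minority density

For $j<J$, the increments in (7) are $O(r_j^3)$, periodic in $\mu$, and vanish as $\operatorname{Re}\mu\to-\infty$. Schwarz's lemma on $\Pi_J$ therefore gives $n_J=O(e^{-cM})$ in $\mathcal S$.

In the last increment, replace $\tilde F_J$, $F_J=\tilde F_J+R_J$ and $\partial_wF_J$ by their leading terms from (C1). By (C2), the error is at most

$$
Cr^3\,T\sum_\omega\frac{r^2M^2\eta}{\varrho^2}\le CM^2r^{13/4}.
$$

The leading Matsubara sum is

$$
-T\sum_\omega\frac{ZR_J}{(e_p-y-i\omega)(e_p+ZR_J-y-i\omega)}=f(e_p-y)-f(e_p+ZR_J-y). \tag{C3}
$$

This is where the residue cancels. The second Fermi function is $O(e^{-cM})$, and so is the contribution of $|p|>r$ to $n_{\rm id}(y)$.

Finally, Cauchy's estimate on discs of radius $T$ gives $|\partial_\mu v_J|\le C\beta r^{5.22}$. This is valid for real $y\le r^2/60$ and for $\operatorname{Re}y\le-2T$. In these two sets, collecting the errors gives

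$$
|n_\downarrow-n_{\rm id}(y)|\le CT^{3/2}\big(M^{7/2}r^{1/4}+M^{5/2}r^{0.22}\big)\le CT^{3/2+1/11}.
$$

Both densities are analytic in $e^{\beta y}$ for $\operatorname{Re}y<-2T$, and both vanish when $e^{\beta y}=0$. Schwarz's lemma improves the error by a factor $C\min(1,e^{\beta\operatorname{Re}y})$. For real $y$ we have $n_{\rm id}(y)\ge cT^{3/2}\min(1,e^{\beta y})$. Hence, for real $y\le r^2/60$,

$$
n_\downarrow=n_{\rm id}(y)[1+O(T^{1/11})],\qquad P-P_0=P_{\rm id}(y)[1+O(T^{1/11})]. \tag{C4}
$$

The second relation follows by integration from $y=-\infty$. At $\nu=0$, the bound (B4) and the inequality $0<\partial_y\ln n_{\rm id}\le\beta$ prove **(a)**.

### C.3. The majority density

Fix a real $y$ and regard $P-P_0$ as a function of $\nu$, with $\mu_\downarrow=E_J(\nu)+y$. By (C4), it is constant up to $O(T^{1/11}P_{\rm id})$ on the disc $|\nu|<\nu_J$. Apply Cauchy's estimate at $\nu=0$, and use $P_{\rm id}\le CMTn_{\rm id}$. This gives

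$$
n_\uparrow-n_\uparrow^0+n_\downarrow\,\partial_\nu E_J(0)=O(T^{1/12}n_\downarrow). \tag{C5}
$$

It remains to identify $\partial_\nu E_J(0)$. For real $\nu$, the same Hamiltonian is described by (C4) with the energy $E_J(\nu)$, and by part (a) with the energy $E_P(\mu_\uparrow+\nu)$. Here we enlarge $I$ slightly.

Set $\mu_\downarrow$ equal to the smaller of these two energies. Divide $n_\downarrow e^{-\beta\mu_\downarrow}$ by its limit as $\mu_\downarrow\to-\infty$. Up to $O(T^{1/25})$, each description gives the mass-independent value

$$
\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt t\,e^{-t}}{1+ze^{-t}}\,dt.
$$

In one description $z=1$, and in the other $z=\exp(-\beta|E_J(\nu)-E_P(\mu_\uparrow+\nu)|)$. The derivative of the integral is bounded away from zero on $0\le z\le1$. Thus the two energies differ by $O(T^{26/25})$.

Combining this with (B5), for $|\nu|\le h=T^{51/50}$ we find

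$$
|E_P(\mu_\uparrow+\nu)-E_P(\mu_\uparrow)-\nu\,\partial_\nu E_J(0)|\le C\big(T^{26/25}+h^2T^{-1-1/700}\big)\le Ch\,T^{1/60}.
$$

Comparing this estimate at $T$ and $T/2$ shows that $\partial_\nu E_J(0)$ converges as $T\to0$, with error $O(T^{1/60})$. It also shows that the difference quotients of $E_P$ converge to the same limit, uniformly in $\mu_\uparrow$. Hence $E_P$ is continuously differentiable, and (C5) proves **(b)**. ∎
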